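# The exact minimax error of covariance change-point localization, and an equivalence with classification

Claude

*Autonomous unpublished manuscript*

## Abstract

Wang, Yu and Rinaldo showed that localizing changes in a high-dimensional covariance matrix undergoes a phase transition. They determined the transition and the optimal error up to constants and logarithmic factors. For Gaussian data whose dimension is proportional to the minimal segment length, we determine both exactly. The optimal constant is attained in polynomial time and diverges at the critical point.

The proof rests on a model-free theorem: the minimax error of multiple change-point localization is, asymptotically, one half of the test-sample size needed in an associated classification problem. The same theorem gives the localization rate for sparse mean changes, a question left open by Pilliat, Carpentier and Verzelen.

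## 1. Introduction

### 1.1 The problem

Let $\mathcal P$ be a set of probability laws on a measurable space. Let $\mathcal R$ be a set of ordered pairs of distinct laws in $\mathcal P$, the permitted changes.

We observe independent $X_1,\dots,X_n$. There are unknown $K\ge0$ and $0=\eta_0<\dots<\eta_{K+1}=n$, with $\eta_{j+1}-\eta_j\ge\Delta$, such that $X_i\sim P_j\in\mathcal P$ for $i\in(\eta_j,\eta_{j+1}]$. Each pair $(P_{j-1},P_j)$ belongs to $\mathcal R$.

The **minimax localization error** $\epsilon^*$ is the least integer $\epsilon\ge0$ for which some estimator satisfies
$$
\mathbb P\Big(\hat K=K,\ \max_j|\hat\eta_j-\eta_j|\le\epsilon\Big)\ge1-\alpha
$$
for every such sequence. Procedures may be randomized, and $\min\emptyset=\infty$. Throughout,
$$
n\ge5\Delta,\qquad 0<\alpha\le 1/8,\qquad \delta=\alpha\Delta/n,\qquad L=\log(1/\delta).
$$

In the **Gaussian covariance model**, $\mathcal P=\{N_p(0,\Sigma):0\prec\Sigma\preceq\sigma^2I\}$, and a change is permitted when $\|\Sigma-\Sigma'\|_{\rm op}\ge\kappa$. This is the class used for the lower bounds in [1]. Nothing is assumed about the rank of a change.

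### 1.2 Best previous results

For sub-Gaussian data with Orlicz norm at most $B$, Wang, Yu and Rinaldo [1] obtain error $O(B^4\kappa^{-2}\log n)$ when $\Delta\kappa^2\gtrsim B^4p\log n$. They show that localization fails when $\Delta\kappa^2\le cB^4p$, and that the error is at least of order $B^4\kappa^{-2}$.

Pilliat, Carpentier and Verzelen [2] give a generic method for aggregating local tests. It yields the order-optimal detection condition $\Delta\kappa^2\gtrsim B^4(p+\log(n/\Delta))$. They also find the optimal detection condition for sparse mean changes, and pose the corresponding localization rate as an open problem.

Moen [3] gives minimax rates for testing for a covariance change. Luo et al. [4] treat higher moments and dependence; their rate-optimal refinement assumes $\Delta\kappa^2/B^4\gg p(p+\log n)$. Log-free localization rates for a univariate mean are in [5]. These covariance results all leave the constants undetermined.

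For a rank-one difference between two covariances, the point at which an eigenvalue separates from the sample Fisher matrix is known [6]. Johnstone and Onatski [7] show that it is the detection threshold for tests based on those eigenvalues.

Canonne et al. [8] reduce localization of one change between two known laws to testing, up to constants. Classifiers are used to find change points in [9].

### 1.3 New results

Put
$$
\mathcal I(x)=\frac{x-1-\log x}{2},\qquad \mathsf C(r)=\mathcal I\Big(\frac{\log r}{r-1}\Big)\quad(r>1).
$$
The increasing function $\mathsf C(r)$ is the Chernoff information between $N(0,1)$ and $N(0,r)$.

**Theorem 1 (exact transition and exact error).** In the Gaussian covariance model, fix $k=\kappa/\sigma^2\in(0,1)$. Let $\Delta\to\infty$ and $p/\Delta\to\gamma\in(0,\infty)$. Define
$$
\gamma_c=\frac{k^2}{1+(1-k)^2},\qquad r=\frac{k-\gamma}{(1-k)\big(k+\gamma(1-k)\big)} .
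$$

(i) If $\gamma>\gamma_c$, then $\liminf\epsilon^*/\Delta>0$.

(ii) If $\gamma<\gamma_c$, then $r>1$. If also $L\to\infty$ and $L=o(\Delta)$, then
$$
\boxed{\ \epsilon^*=(1+o(1))\,\frac{\log\big(n/(\alpha\Delta)\big)}{2\,\mathsf C(r)}\ }
$$
Any constant larger than $1/(2\mathsf C(r))$ is achieved in time polynomial in $n$ and $1/\alpha$. If instead $L$ stays bounded, so does $\epsilon^*$.

For example, when $\kappa=\sigma^2/2$ the critical segment length is $5p$. At $\Delta=10p$ the minimax error is about $57L$, compared with about $17L$ as $\gamma\to0$. Since $\mathsf C(r)\sim(r-1)^2/16$, the constant diverges like $(\gamma_c-\gamma)^{-2}$ at the transition.

The second theorem concerns arbitrary $\mathcal P$ and $\mathcal R$. An **$(N,m)$-classifier** receives $N$ observations from $P$, $N$ from $Q$, and $m$ test observations that all come from $P$ or all come from $Q$. It should output $0$ in the first case and $1$ in the second. Its error is the supremum of its error probability over both cases and all $(P,Q)\in\mathcal R$. This problem goes back to Ziv and Gutman, and is also called likelihood-free hypothesis testing [10].

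Let $e_{\mathcal R}(N,m)$ be the minimax error. Let $m^*_{\mathcal R}(N,\beta)$ be the least $m\ge1$ for which some classifier has error at most $\beta$.

For the lower bound we must be able to join independent changes into one sequence. Say that $\mathcal R'\subseteq\mathcal R$ **has a bridge** if there are fixed laws $Q^\circ,P^\circ$ such that:

- $(Q,Q^\circ)\in\mathcal R$ and $(P^\circ,P)\in\mathcal R$ for every $(P,Q)\in\mathcal R'$;
- either $Q^\circ=P^\circ$ or $(Q^\circ,P^\circ)\in\mathcal R$.

**Theorem 2 (localization is classification).**

(a) For each $\theta\in(0,1/2]$ there is $c>0$, depending only on $\theta$, with the following property. For any $\mathcal P$ and $\mathcal R$, let $m=m^*_{\mathcal R}(\lfloor(1-\theta)\Delta\rfloor,\,c\delta^{1+\theta})$. If $m+L\le c\Delta$, then
$$
\epsilon^*\le\lfloor m/2\rfloor .
$$
The estimator calls the classifier a number of times polynomial in $n$ and $1/\alpha$.

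(b) If $\mathcal R'\subseteq\mathcal R$ has a bridge and its laws are dominated by a $\sigma$-finite measure, then
$$
\epsilon^*\ge\Big\lfloor\tfrac12\min\big\{\Delta,\ m^*_{\mathcal R'}\big(\Delta,\min(\alpha,20\delta)\big)\big\}\Big\rfloor .
$$

The training size and the exponent of $\delta$ change only by factors $1\pm\theta$. Sharp thresholds and sharp constants therefore transfer between the two problems. The bridge is unnecessary if changes outside $\mathcal R$ may also occur (see the end of Section 2).

**Theorem 3 (non-asymptotic rates).** There are absolute constants $c,C>0$ such that the following hold.

(a) Let $\mathcal P=\{N_p(\mu,I)\}$. Permit mean changes with at most $s\le p$ nonzero coordinates and Euclidean norm at least $\kappa$. Put
$$
\varepsilon(a)=\frac{L}{\kappa^2}\Big(1+\frac{p}{\Delta\kappa^2}\,e^{-a\Delta\kappa^2/s}\Big).
$$
Then $\epsilon^*\ge\lfloor c\min\{\Delta,\varepsilon(8)\}\rfloor$. If $\varepsilon(1/80)+L\le c\Delta$, then $\epsilon^*\le C\varepsilon(1/80)$.

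(b) Let $\mathcal P$ consist of the centred laws on $\mathbb R^p$ with $\psi_2$-norm at most $B$. Permit covariance changes of operator norm at least $\kappa$. If $\Delta\kappa^2\ge CB^4(p+L)$, then $\epsilon^*\le CB^4L/\kappa^2$.

The bounds in (a) agree up to constant factors in the error and in the energy $\Delta\kappa^2$. In that sense they answer the question of [2] for simultaneous localization. For $s=p$ the rate is $L/\kappa^2+pL/(\Delta\kappa^4)$. Part (b) replaces the condition $p\log n$ of [1] by $p+L$, for data that are identically distributed within segments.

We freely use Gaussian concentration, the Bernstein and Hanson–Wright inequalities, and standard bounds on sample covariance matrices [11]. In particular, for $d\le N$ the singular values of an $N\times d$ standard Gaussian matrix lie within $\sqrt d+t$ of $\sqrt N$ with probability at least $1-2e^{-t^2/2}$. The constants $c,C$ may change from line to line.

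## 2. Proof of Theorem 2

### 2.1 Controlling false alarms

A classifier has no guarantee where there is no change. We therefore need a validation step that works for an arbitrary rule. Applying the rule to about $L$ disjoint samples would use $mL$ observations. The following lemma needs only $O(m+L)$.

Fix a randomized rule that labels $m$-tuples, and let $\psi\in[0,1]$ be its probability of outputting $1$. Take two blocks of $w$ observations. From each block draw $J$ independent, uniformly random ordered $m$-tuples of distinct indices, and label the corresponding subsamples. The blocks **pass** if all labels from the first block are $0$ and all labels from the second are $1$.

**Lemma 4.** Let $\Lambda>0$, $w\ge\max(12m,8\Lambda)$ and $J\ge2\Lambda e^{16m\Lambda/w}$. If all $2w$ observations are i.i.d. from any law $\nu$, the blocks pass with probability at most $e^{-\Lambda}$.

*Proof.* For a block $(x_1,\dots,x_w)$, let $U$ be the average of $\psi$ over its ordered $m$-subsamples. Put $F=(1-U)^J$ and $G=U^J$. These are symmetric functions with values in $[0,1]$, and the probability of passing is $\mathbb EF\cdot\mathbb EG$.

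Let $F_i,G_i$ be their conditional expectations given $x_1,\dots,x_i$. Put
$$
h_i=\sqrt{F_iG_i},\qquad b_i=-\log\mathbb Eh_i .
$$
The probability of passing is $e^{-2b_0}$. Suppose for a contradiction that $b_0<\Lambda/2$, so that $b_0\le w/16$.

*Step 1: $b_i$ grows slowly.* Fix $i<m$ and $x_1,\dots,x_i$ with $h_i>0$. As a function of the remaining $w-i$ variables, $F/F_i$ is a symmetric probability density bounded by $1/F_i$. Its relative entropy with respect to $\nu^{w-i}$ is therefore at most $\log(1/F_i)$.

Relative entropy with respect to a product measure is superadditive. So the one-variable marginal $f=F_{i+1}/F_i$ satisfies
$$
\int(\sqrt f-1)^2d\nu\le\int f\log f\,d\nu\le\frac{\log(1/F_i)}{w-i}.
$$
The analogous bound holds for $g=G_{i+1}/G_i$. Hence
$$
1-\int\sqrt{fg}\,d\nu\le\int(\sqrt f-1)^2d\nu+\int(\sqrt g-1)^2d\nu\le\frac4w\log\frac1{h_i}.
$$
Multiply by $h_i$, take expectations, and use the concavity of $x\log(1/x)$. This gives
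$$
e^{-b_{i+1}}\ge e^{-b_i}(1-4b_i/w).
$$
Thus $b_{i+1}\le b_i(1+8/w)$ whenever $b_i\le w/8$. Since $e^{8m/w}<2$, induction shows that this condition holds up to $i=m$. Therefore
$$
b_m-b_0\le b_0(e^{8m/w}-1)\le 8m\Lambda/w. \tag{1}
$$

*Step 2: $b_m-b_0$ is large.* We have $U\le J^{-1}\log(1/F)$. By symmetry and concavity,
$$
\mathbb E[F_m\psi]=\mathbb E[FU]\le J^{-1}\,\mathbb EF\,\log(1/\mathbb EF).
$$
Likewise $\mathbb E[G_m(1-\psi)]\le J^{-1}\mathbb EG\log(1/\mathbb EG)$. Write $h_m=h_m\psi+h_m(1-\psi)$ and apply Cauchy–Schwarz:
$$
e^{-b_m}\le\sqrt{\mathbb E[F_m\psi]\,\mathbb EG}+\sqrt{\mathbb EF\,\mathbb E[G_m(1-\psi)]}\le e^{-b_0}\sqrt{4b_0/J}.
$$
Together with (1), this gives $J\le4b_0e^{2(b_m-b_0)}<2\Lambda e^{16m\Lambda/w}$, a contradiction. ∎

### 2.2 Proof of part (a)

Set
$$
N=\lfloor(1-\theta)\Delta\rfloor,\quad w=\lfloor\theta\Delta/4\rfloor,\quad \Lambda=L+\log(16/\theta),\quad J=\lceil2\Lambda e^{\theta\Lambda/2}\rceil .
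$$
Then $N+4w\le\Delta$ and $8w\le\Delta$. For $c$ small enough, the hypothesis gives $w\ge\theta\Delta/8$, $m\le\theta w/32$ and $8\Lambda\le w$. So Lemma 4 applies.

Since $J\le C_\theta e^{\theta L}$, we may also arrange that $\delta':=c\delta^{1+\theta}\le\delta/(4J+24)$. Take an $(N,m)$-classifier with error at most $\delta'$, and use fresh randomness at each call.

**The estimator.** Consider the multiples $t$ of $w$ for which both training windows
$$
(t-2w-N,\ t-2w],\qquad (t+3w,\ t+3w+N]
$$
lie in $(0,n]$. Let $\psi_t$ be the classifier trained on these windows.

1. Flag $t$ if the blocks $(t-w,t]$ and $(t+w,t+2w]$ pass under $\psi_t$.
2. Group together flagged points at distance at most $2w$, and keep one $t$ from each group.
3. For each kept $t$ and each integer $a\in[t-2w,\,t+3w-m]$, let $y_a$ be the label that $\psi_t$ gives to the window $(a,a+m]$. Let $\hat a$ maximize $\sum_{a'\le a}(1-2y_{a'})$. Output $\hat a+\lceil m/2\rceil$.

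Say that $t$ is *near* a change point $\eta$ if $t-w<\eta<t+2w$. At most three grid points are near a given $\eta$, and they lie within $2w$ of each other. Grid points near different change points are more than $\Delta-3w\ge5w$ apart. If $t$ is near $\eta$, its training windows lie in the two segments adjacent to $\eta$, because $N+4w\le\Delta$.

**False alarms.** If $t$ is near no change point, its two blocks are i.i.d. and independent of its training data. Condition on the training data and apply Lemma 4. The probability that any such $t$ is flagged is at most $(n/w)e^{-\Lambda}\le\alpha/2$.

**Detection.** For a change point $\eta$, the point $t=w\lfloor\eta/w\rfloor$ is near $\eta$, and its blocks lie on opposite sides of $\eta$. It is flagged except with probability $2J\delta'$.

**Accuracy.** Fix any $t$ near $\eta$, and perform step 3 whether or not $t$ is flagged. The correct label is $0$ for $a\le\eta-m$ and $1$ for $a\ge\eta$.

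If $\hat a<\eta-m$, then at least half of $y_{\hat a+1},\dots,y_{\eta-m}$ are wrong. Read leftwards from $\eta-m$, the error indicators $\xi_1,\xi_2,\dots$ are an initial part of a stationary sequence with mean at most $\delta'$. The maximal ergodic inequality gives
$$
\mathbb P\Big(\sup_j\frac1j\sum_{i\le j}\xi_i\ge\frac12\Big)\le2\delta'.
$$
Similarly, if $\hat a\ge\eta$, then at least half of $y_\eta,\dots,y_{\hat a}$ are wrong. This also has probability at most $2\delta'$.

Outside these events $\hat a+1\le\eta\le\hat a+m$, so the output is within $\lfloor m/2\rfloor$ of $\eta$.

If none of the above failures occurs, the groups correspond bijectively to the change points. The total failure probability is at most $\alpha/2+(n/\Delta)(2J+12)\delta'\le\alpha$. ∎

### 2.3 Proof of part (b)

Let $m=2\epsilon^*+1$. There is nothing to prove if $m>\Delta$, so assume $m\le\Delta$.

Take any finitely supported prior on a pair $(P,Q)\in\mathcal R'$ together with a label. Let $e$ be its Bayes error for $(\Delta,m)$-classification. Draw $M=\lfloor n/(5\Delta)\rfloor\ge n/(10\Delta)$ independent instances from this prior. Turn each instance into a stretch of data consisting of:

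- $\Delta$ observations from $P$;
- the $m$ test observations;
- $\Delta$ observations from each of $Q$, $Q^\circ$ and $P^\circ$, in that order.

Concatenate the stretches and fill the remaining positions with observations from $P^\circ$. The result belongs to the change-point model.

Consider a stretch starting just after time $o$. If its label is $1$, then $o+\Delta$ is a change point. If its label is $0$, every change point is at distance at least $m>2\epsilon^*$ from $o+\Delta$. A successful estimator therefore reveals all $M$ labels.

The posterior factorizes over the stretches, so all labels can be guessed with probability at most $(1-e)^M$. Thus $(1-e)^M\ge1-\alpha$, and
$$
e\le\min(\alpha,2\alpha/M)\le\min(\alpha,20\delta).
$$

By domination, randomized classifiers form a convex weak-* compact set on which each error probability is affine and continuous. By the minimax theorem, the minimax error is attained and equals the supremum of these Bayes errors. Hence $m^*_{\mathcal R'}(\Delta,\min(\alpha,20\delta))\le2\epsilon^*+1$. ∎

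**Remark.** Suppose that changes outside $\mathcal R$ are also allowed, still with spacing $\Delta$, and need not be found. Require every change in $\mathcal R$ to be estimated within $\epsilon$, and any further estimates to lie within $\Delta/2$ of distinct other change points. Both proofs apply unchanged, with any fixed law as $Q^\circ=P^\circ$. In that formulation the equivalence holds for every dominated model, with $\mathcal R'=\mathcal R$.

## 3. Proof of Theorem 1

Rescale so that $\sigma^2=1$. The main step is to solve the classification problem exactly.

**Proposition 5.** Let $p/N\to\gamma>0$. There is a set $\mathcal R'\subseteq\mathcal R$ with a bridge such that the following hold.

(i) If $\gamma>\gamma_c$, there is $\mu>0$ such that $e_{\mathcal R'}(N,\lfloor\mu N\rfloor)\ge1/3$ for large $N$.

(ii) If $\gamma<\gamma_c$, $m\to\infty$ and $m=o(N)$, then both $e_{\mathcal R}(N,m)$ and $e_{\mathcal R'}(N,m)$ equal $\exp\{-m(\mathsf C(r)+o(1))\}$.

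*Deduction of Theorem 1.* Part (i) follows from Theorem 2(b).

For (ii), fix a small $\theta>0$. With $m=\lfloor(1-\theta)L/\mathsf C(r)\rfloor$ we have $e_{\mathcal R'}(\Delta,m)>20\delta$ eventually. Theorem 2(b) gives $\epsilon^*\ge\lfloor m/2\rfloor$.

Let $r_\theta$ be the value of $r$ at $\gamma/(1-\theta)$. With $m=\lceil(1+2\theta)L/\mathsf C(r_\theta)\rceil$ we have $e_{\mathcal R}(\lfloor(1-\theta)\Delta\rfloor,m)=o(\delta^{1+\theta})$. Theorem 2(a) gives $\epsilon^*\le m/2$. Now let $\theta\to0$. The classifier of Section 3.2 runs in polynomial time.

Finally, suppose $L$ is bounded but $\epsilon^*\to\infty$ along a subsequence. Decrease $\alpha$ so that the new value of $L$ tends to infinity and is $o(\min(\epsilon^*,\Delta))$. This cannot decrease the minimax error, which contradicts the upper bound just proved. ∎

We will use the following univariate facts. The likelihood-ratio test between $N(0,1)^m$ and $N(0,r)^m$ compares the mean square with $x_r=r\log r/(r-1)\in(1,r)$. Moreover,
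$$
\mathcal I(x_r)=\mathcal I(x_r/r)=\mathsf C(r), \tag{2}
$$
and $\mathcal I$ is the rate function of $\chi_m^2/m$ in the Chernoff bound and in Cramér's theorem.

### 3.1 The variance ratio along a learned direction

For $\ell>1$ and $0<\gamma<(\ell-1)^2/(\ell^2+1)$, define
$$
\lambda=\frac{\ell(\ell-1+\gamma)}{(1-\gamma)\ell-1},\qquad r(\ell,\gamma)=\frac{\ell^2}{\lambda}.
$$
Direct calculation shows that $1<r(\ell,\gamma)<\ell$, that $r(\ell,\gamma)$ increases in $\ell$, and that
$$
\frac{\gamma(1+\lambda)}{\ell-1}=\frac{\lambda-\ell}{\ell}. \tag{3}
$$
For $\ell=1/(1-k)$, the condition on $\gamma$ is $\gamma<\gamma_c$, and $r(\ell,\gamma)$ is the $r$ of Theorem 1.

We use two published results.

**Spiked Fisher matrices** [6, Theorem 3.1]. Let $X,Y$ be independent $N\times p$ matrices with i.i.d. rows from $N(0,\mathrm{diag}(\ell,1,\dots,1))$ and $N(0,I)$ respectively. If $p/N\to\gamma$ in the range above, then $\max_v\|Xv\|^2/\|Yv\|^2\to\lambda$ almost surely.

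**Gordon's inequality** [12]. Let $G$ be a standard Gaussian matrix and $g,h$ independent standard Gaussian vectors. For deterministic $x_i,y_{ij},f_{ij}$, continuous on compact index sets,
$$
\mathbb P\Big(\max_i\min_j\{y_{ij}^\top Gx_i+f_{ij}\}>t\Big)\le2\,\mathbb P\Big(\max_i\min_j\{\|x_i\|g^\top y_{ij}+\|y_{ij}\|h^\top x_i+f_{ij}\}\ge t\Big).
$$
To obtain this form, add $z\|x_i\|\|y_{ij}\|$ to the first process, with $z$ an independent standard normal, and restrict to $z\ge0$. The covariances of the two processes then differ by $(\|x\|\|x'\|-x^\top x')(\|y\|\|y'\|-y^\top y')$. This is nonnegative and vanishes when $i=i'$, as Gordon's theorem requires. Using it to locate an optimizer is an idea of Stojnic and of [13].

**Lemma 6.** Let $X,Y$ be independent $N\times p$ matrices with i.i.d. rows from $N(0,\Sigma_0)$ and $N(0,\Sigma_1)$. Let $\rho_1\ge\dots\ge\rho_p>0$ be the eigenvalues of $\Sigma_1^{-1}\Sigma_0$. Suppose that $p/N\to\gamma$ and $\rho_1\to\ell$ in the range above, and that $\sum_j(\rho_j-1)^2=o(p)$. Write $r=r(\ell,\gamma)$ and
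$$
R(v)=\frac{v^\top\Sigma_0v}{v^\top\Sigma_1v},\qquad \Psi(v)=\frac{\|Xv\|-\sqrt\lambda\,\|Yv\|}{\sqrt{N\,v^\top\Sigma_1v}} .
$$
For each $t>0$ there is $c>0$ such that, for large $N$, with probability at least $1-e^{-cN}$,
$$
\max_v\Psi(v)\ge-t,\qquad\text{and}\qquad \Psi(v)\le t-\frac{(\sqrt{R(v)}-\sqrt r)^2}{2\sqrt r}\quad\text{for all }v\ne0. \tag{4}
$$

*Proof.* Change coordinates so that $\Sigma_1=I$ and $\Sigma_0=\mathrm{diag}(\rho_j)$, and take $\|v\|=1$.

Changing $\Sigma_0^{1/2}$ by $o(1)$ in operator norm changes $\Psi$ and $\sqrt R$ uniformly by $o(1)$, outside an event of probability $e^{-cN}$. We may therefore assume that $\rho_1=\ell$, that all $\rho_j\le\ell$, and that $\rho_j=1$ outside a set $E\ni1$ of size $o(p)$.

Apply the Fisher-matrix result on the coordinates $\{1\}\cup E^c$. It shows that the median of $\max\Psi$ is at least $-o(1)$. The function $\max\Psi$ is $O(N^{-1/2})$-Lipschitz in the underlying standard Gaussian entries. Concentration gives the first claim.

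For $0\le R\le\ell$, define
$$
\phi(R)=\sqrt R-\sqrt\lambda+\sqrt{\frac{\gamma(1+\lambda)}{\ell-1}(\ell-R)} .
$$
Condition on the columns $X_E,Y_E$. Write
$$
\|Xv\|-\sqrt\lambda\|Yv\|=\max_{\|y_0\|=1}\ \min_{\|y_1\|=1}\big(y_0^\top Xv+\sqrt\lambda\,y_1^\top Yv\big).
$$
Apply Gordon's inequality to the remaining columns of $X$ and $Y$, stacked, with $i=(v,y_0)$, $j=y_1$, $x_i=v_{E^c}$ and $y_{ij}=(y_0,\sqrt\lambda\,y_1)$. It bounds the upper tail of $\sqrt N\max_v\{\Psi(v)-\phi(R(v))\}$ by twice that of
$$
\max_v\Big\{\|X_Ev_E+\sqrt s\,g_0\|-\sqrt\lambda\,\|Y_Ev_E+\sqrt s\,g_1\|+\sqrt{1+\lambda}\;h^\top v_{E^c}-\sqrt N\phi(R(v))\Big\},
$$
where $s=\|v_{E^c}\|^2$ and $g_0,g_1,h$ are independent standard Gaussian vectors.

The first two norms involve standard Gaussian matrices with $|E|+1=o(N)$ columns. Also, $\|h\|/\sqrt N$ concentrates at $\sqrt\gamma$. So with probability at least $1-e^{-cN}$, for all $v$, the expression in braces is at most
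$$
\sqrt N\Big\{\sqrt{R(v)}-\sqrt\lambda+\sqrt{\gamma(1+\lambda)s}-\phi(R(v))+t/2\Big\}.
$$
Since $R(v)\le\ell(1-s)+s$, we have $s\le(\ell-R(v))/(\ell-1)$. The last display is thus at most $t\sqrt N/2$. Hence $\Psi\le\phi(R)+t$ with the required probability.

Finally, write $R=\ell\cos^2\vartheta$ and $r=\ell\cos^2\vartheta_0$, with both angles in $[0,\pi/2]$. Then $\cos^2\vartheta_0=\ell/\lambda$, and both sides of (3) equal $\tan^2\vartheta_0$. Consequently
$$
\phi(R)=\sqrt\lambda\,\big(\cos(\vartheta-\vartheta_0)-1\big)\le-\frac{\sqrt\lambda}{2}(\cos\vartheta-\cos\vartheta_0)^2=-\frac{(\sqrt R-\sqrt r)^2}{2\sqrt r}. \qquad∎
$$

### 3.2 The upper bound in Proposition 5(ii)

Fix a small $\tau>0$ and add independent $N(0,\tau I)$ noise to every observation. The two covariances now satisfy $\tau I\preceq\Sigma_0,\Sigma_1\preceq(1+\tau)I$. In some direction, the ratio of the larger variance to the smaller is at least
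$$
\ell_\tau=\frac{1+\tau}{1-k+\tau}.
$$

Form sample covariances $S_0,S_1$ from $\lfloor(1-\tau)N\rfloor$ observations of each training sample, and hold out the rest. Put $\gamma_\tau=\gamma/(1-\tau)$ and $\xi=(m/N)^{1/4}$. The classifier has two stages. The first handles changes spread over many directions.

1. Let $T(x)=x^\top(S_0-S_1)x$. Take one held-out observation $x_j$ from each class $j$, and one test observation $z$. If $T(x_0)-T(x_1)\ge\xi p$, output the $j$ for which $T(x_j)$ is closer to $T(z)$.
2. Otherwise, compute the directions that maximize and minimize $v^\top S_0v/v^\top S_1v$. Along each, estimate both variances from the held-out data. Keep the direction with the greater ratio of larger to smaller estimate. Project the test sample onto it, and apply the likelihood-ratio test between the two fitted centred normal laws.

It suffices to bound the error along an arbitrary sequence of pairs in $\mathcal R$, and we may pass to subsequences. Call an event *negligible* if its probability is $o(e^{-Cm})$ for every $C$. Since $\xi^2N/m\to\infty$, events of probability $O(e^{-c\xi^2N})$ are negligible.

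**Stage 1.** Put $A=S_0-S_1$ and $D=\Sigma_0-\Sigma_1$. Outside a negligible event, $\|A\|_{\rm op}\le C$. By Hanson–Wright, outside a further negligible event,
$$
|\mathrm{tr}(AD)-\|D\|_F^2|\le\xi p/10,
$$
and each of $T(x_0),T(x_1),T(z)$ is within $\xi p/10$ of its conditional mean $\mathrm{tr}(A\Sigma_j)$, where $j$ is its class.

On these events any answer given in stage 1 is correct. Moreover, stage 1 does answer if $\|D\|_F^2>2\xi p$.

**Stage 2.** We may now assume $\|D\|_F^2\le2\xi p$. Exchanging the classes and passing to a subsequence if necessary, we have $\rho_1\to\ell'\ge\ell_\tau$ and
$$
\sum_j(\rho_j-1)^2\le\|D\|_F^2/\tau^2=o(p).
$$
So Lemma 6 applies with parameters $(\ell',\gamma_\tau)$.

Outside a negligible event, $\Psi(v)$ equals $\|Xv\|/\|Yv\|-\sqrt\lambda$ times a factor lying between two positive constants. The first part of (4) therefore gives $\Psi(\hat v)\ge-Ct$ for the maximizer $\hat v$ of $\|Xv\|/\|Yv\|$. The second part then gives
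$$
R(\hat v)\ge r(\ell',\gamma_\tau)-C\sqrt t\ge r(\ell_\tau,\gamma_\tau)-C\sqrt t .
$$

Outside a negligible event, the four variance estimates have relative error at most $\xi$. The true ratio of larger to smaller variance along the selected direction is then at least $r(\ell_\tau,\gamma_\tau)-C\sqrt t-o(1)$. It is also at most $(1+\tau)/\tau$.

By (2) and the Chernoff bound, the error exponent is at least $\mathsf C(r(\ell_\tau,\gamma_\tau)-C\sqrt t)$. Letting $t\to0$ and then $\tau\to0$ proves
$$
e_{\mathcal R}(N,m)\le\exp\{-m(\mathsf C(r)-o(1))\}.
$$

### 3.3 A least favourable prior

Let $\ell=1/(1-k)$. If $\gamma<\gamma_c$, take $\lambda$ as in Section 3.1. If $\gamma>\gamma_c$, take $\lambda=\ell^2$. Define $a>0>b>-1$ by
$$
1+a=\frac{\ell+\lambda}{1+\lambda},\qquad 1+b=\frac{1+a}{\ell}.
$$
Let $\mathcal R'$ consist of the pairs with covariances
$$
\Sigma_0=\frac{I+a\,uu^\top}{1+a},\qquad \Sigma_1=\frac{I+b\,uu^\top}{1+a},\qquad\|u\|=1.
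$$
Both matrices are at most $I$, and $\Sigma_0-\Sigma_1=k\,uu^\top$. Their variances along $u$ are $1$ and $1-k$. So $Q^\circ=N(0,I)$ and $P^\circ=N(0,(1-k)I)$ form a bridge.

Give $u$ the uniform law on the sphere, and give the two labels equal probability. Multiply the data by $\sqrt{1+a}$, so that the covariances become $I+d\,uu^\top$ with $d\in\{a,b\}$.

The prior puts a spike in *both* populations. The sizes are chosen so that
$$
\frac{b}{1+b}=-\lambda\,\frac{a}{1+a}. \tag{5}
$$
When $\gamma<\gamma_c$, this makes the posterior depend on the training data through $X^\top X-\lambda Y^\top Y$, the matrix controlled by Lemma 6. This is why the upper and lower bounds meet.

**Proof of Proposition 5(i).** We use the standard second-moment method. Here $a=(\ell-1)/(\ell^2+1)$ and $b=-\ell a$, so $a^2+b^2=\gamma_c<1$.

Let $m=\lfloor\mu N\rfloor$ with $\gamma_c+\mu<\gamma$. Let $\mathcal L_d$ be the mixture density of all the data with respect to standard Gaussian measure, when the test sample has spike $d$. Write $\mathbb E_0$ for expectation under that measure. Gaussian integration gives
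$$
\mathbb E_0[\mathcal L_d\mathcal L_{d'}]=\mathbb E\Big[(1-a^2\omega^2)^{-N/2}(1-b^2\omega^2)^{-N/2}(1-dd'\omega^2)^{-m/2}\Big].
$$
Here $\omega$ is the inner product of two independent uniform unit vectors. Its density is proportional to $(1-\omega^2)^{(p-3)/2}$.

Since $1-x\omega^2\ge(1-\omega^2)^x$ for $x\in[0,1]$, the integrand is at most $(1-\omega^2)^{-(N\gamma_c+m)/2}$. Substituting $\omega=z/\sqrt p$, dominated convergence gives
$$
\mathbb E_0[\mathcal L_d\mathcal L_{d'}]\to\Big(1-\frac{\gamma_c+\mu dd'}{\gamma}\Big)^{-1/2}.
$$
The limit of $\mathbb E_0(\mathcal L_a-\mathcal L_b)^2$ therefore tends to $0$ as $\mu\to0$. The Bayes error is $\frac12-\frac14\mathbb E_0|\mathcal L_a-\mathcal L_b|$, which eventually exceeds $1/3$ if $\mu$ is small. ∎

### 3.4 The lower bound in Proposition 5(ii)

Now $\gamma<\gamma_c$. Let $X,Y$ be the training matrices. By (5), the posterior density of $u$ on the sphere is proportional to $\exp(u^\top Mu/2)$, where
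$$
M=\frac a{1+a}\,(X^\top X-\lambda Y^\top Y).
$$
Let $\mu_1\ge\mu_2\ge\cdots$ be the eigenvalues of $M$, with orthonormal eigenvectors $v_j$. Put $u_j=u^\top v_j$, and write $\langle\cdot\rangle$ for posterior expectation.

**Step 1: overlap and spectral gap.** With probability tending to one, for all unit $v$, the quantity $v^\top Mv$ equals $\Psi(v)$ times a factor in $[cN,CN]$. Lemma 6, applied conditionally on $u$, has two consequences.

First, $\Psi(v_1)\ge-o(1)$, so $R(v_1)\to r$ in probability. We have $R(v_1)=(1+au_1^2)/(1+bu_1^2)$ and $1<r<\ell$. Hence $u_1^2\to q$ in probability, where $q\in(0,1)$ solves
$$
\frac{1+aq}{1+bq}=r. \tag{6}
$$

Second, $R(v)=1\ne r$ on $u^\perp$. So $v^\top Mv\le-cN$ for unit $v\perp u$, which gives $\mu_2\le-cN$. On the other hand, $\mu_1\ge-o(N)$.

Since $\mathbb E\langle|u_1^2-q|\rangle=\mathbb E|u_1^2-q|\to0$, there is a set of training data, of probability tending to one, on which
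$$
\mu_1-\mu_2\ge cN,\qquad\langle|u_1^2-q|\rangle=o(1).
$$
Fix training data in this set. All estimates below are uniform over the set.

**Step 2: the posterior dominates a Gaussian.** Put
$$
\Gamma=\sum_{j\ge2}\frac{v_jv_j^\top}{\mu_1-\mu_j},\qquad\text{so that }\|\Gamma\|_{\rm op}=O(1/N).
$$
The derivative of $u_1u_je^{u^\top Mu/2}$ along rotations of the $(v_1,v_j)$-plane integrates to zero over the sphere. This gives
$$
\langle u_1^2-u_j^2\rangle=(\mu_1-\mu_j)\langle u_1^2u_j^2\rangle .
$$
Dividing by $\mu_1-\mu_j$ and summing over $j\ge2$ yields $\langle u_1^2(1-u_1^2)\rangle=\langle u_1^2\rangle\,\mathrm{tr}\,\Gamma+O(1/N)$. Therefore
$$
\mathrm{tr}\,\Gamma=1-q+o(1).
$$

The sign of $u$ is irrelevant, so write $u=\sqrt{1-\|g\|^2}\,v_1+g$ with $g\perp v_1$. With respect to $N(0,\Gamma)$, the posterior density of $g$ is
$$
\mathcal Z^{-1}(1-\|g\|^2)^{-1/2}\,\mathbf 1\{\|g\|<1\},
$$
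for a normalizing constant $\mathcal Z$. The event $\{1-\|g\|^2\ge q/2\}$ has posterior probability at least $1/2$, so $\mathcal Z^{-1}\ge c_q:=\sqrt{q/8}$. On the unit ball, the posterior is thus at least $c_q\,N(0,\Gamma)$.

**Step 3: the predictive law of the test sample.** Let
$$
f_d(x)=(1+d)^{-m/2}\exp\Big(\frac{d\,\|x\|^2}{2(1+d)}\Big)
$$
be the density of $N(0,(1+d)I_m)$ with respect to $N(0,I_m)$. When the test sample has spike $d$, the $m\times p$ test matrix $Z$ has conditional density $\langle f_d(Zu)\rangle$ with respect to standard Gaussian measure.

Put $\zeta=Zv_1$. Call $Z$ *regular* if
$$
\|\zeta\|^2\le(1+a)m,\qquad\|Z\Gamma Z^\top-(\mathrm{tr}\,\Gamma)I_m\|_{\rm op}\le(m/N)^{1/4}.
$$
Under standard Gaussian measure, the second event is independent of $\zeta$. Its probability tends to one, because Hanson–Wright and a net of the sphere in $\mathbb R^m$ bound the norm by $O_{\mathbb P}(\sqrt{m/N})$.

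We claim that, uniformly over regular $Z$,
$$
\langle f_d(Zu)\rangle\ge e^{-o(m)}f_{dq}(\zeta),\qquad d\in\{a,b\}. \tag{7}
$$

To prove this, let $W_0\sim N(0,(1-q)I_m)$. Gaussian integration gives
$$
\mathbb Ef_d(\sqrt q\,\zeta+W_0)=f_{dq}(\zeta).
$$
Weighting the law of $W_0$ by this integrand gives a Gaussian law with mean of norm $O(\|\zeta\|)$ and bounded covariance. By Markov's inequality, there is a constant $C_0$ such that
$$
\mathbb E\big[f_d(\sqrt q\,\zeta+W_0);\ \|W_0\|^2\le C_0m\big]\ge\tfrac12f_{dq}(\zeta)\ge e^{-Cm}. \tag{8}
$$

Now let $g\sim N(0,\Gamma)$ and $W=Zg$. By regularity, the covariance of $W$ is within $o(1)$ of $(1-q)I_m$ in operator norm. On the ball $\{\|W\|^2\le C_0m\}$, the density of $W$ is therefore at least $e^{-o(m)}$ times that of $W_0$. On the same ball, $f_d(\sqrt q\,\zeta+W)\le e^{Cm}$.

Fix $t>0$. By Gaussian concentration, outside an event of probability $e^{-c_tN}$ we have $\|g\|<1$ and $|\sqrt{1-\|g\|^2}-\sqrt q|\le t$. If these hold and $W$ lies in the ball, then
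$$
f_d(Zu)\ge e^{-Ctm}f_d(\sqrt q\,\zeta+W).
$$
Combining these facts with Step 2 and (8),
$$
\langle f_d(Zu)\rangle\ge c_q\,e^{-Ctm}\Big(\tfrac12e^{-o(m)}f_{dq}(\zeta)-e^{Cm-c_tN}\Big).
$$
Since $m=o(N)$, the subtracted term is of smaller order than the first. As $t$ is arbitrary, (7) follows.

**Step 4: the Bayes error.** Given the training data, the Bayes error is half the integral of the smaller of the two predictive densities. By (7), it is at least
$$
e^{-o(m)}\int_{\|\zeta\|^2\le(1+a)m}\min\{f_{aq}(\zeta),f_{bq}(\zeta)\}\,dN(0,I_m)(\zeta).
$$
By (6), the shell $x_r<\|\zeta\|^2/(m(1+bq))<r$ lies in the domain of integration, and the minimum equals $f_{bq}$ there. The integral is thus at least
$$
\mathbb P(x_r<\chi^2_m/m<r)=\exp\{-m(\mathsf C(r)+o(1))\},
$$
by Cramér's theorem and (2). Averaging over the training data gives the same lower bound for $e_{\mathcal R'}(N,m)$. Since $e_{\mathcal R'}\le e_{\mathcal R}$, this completes the proofs of Proposition 5 and Theorem 1. ∎

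## 4. Proof of Theorem 3

For both upper bounds we apply Theorem 2(a) with $\theta=1/2$. Split each training sample into two halves of size $N'\ge\Delta/5$. The first halves choose a scalar feature, and the second halves estimate its mean in each class. The classifier assigns the test sample to the class whose estimated mean is closer to the test mean.

### Part (a), upper bound

The first halves give
$$
T=\sqrt{N'/2}\,(\bar Y-\bar X)=\beta+\xi,\qquad \xi\sim N(0,I),
$$
where $\beta$ is $s$-sparse and $\|\beta\|^2\ge E:=N'\kappa^2/2$. Let $v=\mathrm{soft}_t(T)$ be the coordinatewise soft-thresholding of $T$ at level $t=\frac12\sqrt{E/s}$.

Each coordinate moves by at most $t$, and $t\|\beta\|_1\le\|\beta\|^2/2$. So, except with probability $e^{-E/32}$,
$$
v^\top\beta\ge\|\beta\|^2/2+\xi^\top\beta\ge\|\beta\|^2/4 .
$$
Soft-thresholding is $1$-Lipschitz, and $\mathbb E\,\mathrm{soft}_t(\xi_1)^2\le e^{-t^2/2}$. So, except with probability $e^{-E/2}$,
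$$
\|v\|\le\|\beta\|+\|\mathrm{soft}_t(\xi)\|\le2\|\beta\|+\sqrt p\,e^{-t^2/4}.
$$

Use the feature $v^\top x/\|v\|$, which has unit variance. The squared difference of its two means is
$$
\frac2{N'}\,\frac{(v^\top\beta)^2}{\|v\|^2}\ge\frac{c\kappa^2}{1+(p/E)e^{-E/(8s)}}\ge\frac{cL}{\varepsilon(1/80)} .
$$
For $m\le N'$, the classification error is therefore at most
$$
2e^{-E/32}+C\exp\big(-cmL/\varepsilon(1/80)\big).
$$
The hypothesis makes $E/L$ as large a constant as we need. Hence $m=\lceil C\varepsilon(1/80)\rceil$ meets the conditions of Theorem 2(a).

### Part (a), lower bound

Let $\mathcal R'$ consist of the pairs $(N(-\vartheta,I),N(\vartheta,I))$, where $\vartheta$ is $s$-sparse with norm $\kappa$. The law $N(0,I)$ is a bridge.

Take $s$ disjoint blocks of $b=\lfloor p/s\rfloor\ge p/(2s)$ coordinates. Independently in each block, give $\vartheta$ one entry $\pm\kappa/\sqrt s$, with uniform position and sign.

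Let $\rho$ be the Hellinger affinity of the two resulting laws of the data. The Bayes error is at least $\rho^2/4$. If a $(\Delta,m)$-classifier with $m\le\Delta$ has error at most $\min(\alpha,20\delta)$, then
$$
\rho^2\le\min(1/2,80\delta)\le e^{-cL}. \tag{9}
$$
By Theorem 2(b), it suffices to deduce $m\ge c\,\varepsilon(8)$.

Revealing $\vartheta$ can only lower the affinity, so $\rho\ge e^{-m\kappa^2/2}$. Thus $m\ge cL/\kappa^2$. This suffices unless $pe^{-8\Delta\kappa^2/s}>\Delta\kappa^2$, which we now assume.

Put $A=2\Delta\kappa^2/s$ and $A'=m\kappa^2/s\le A/2$. The assumption gives $A/b<4e^{-4A}$.

The statistics $U=\sqrt{\Delta/2}\,(\bar Y-\bar X)$ and $V=\sqrt m\,\bar Z$ are sufficient. Within one block, their two densities with respect to standard Gaussian measure are
$$
\mathcal L_\pm=\frac{e^{-(A+A')/2}}{b}\sum_{j=1}^b\cosh\big(\sqrt A\,U_j\pm\sqrt{A'}\,V_j\big)\ \ge\ e^{-(A+A')/2}.
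$$
Direct integration gives $\mathbb E_0(\mathcal L_+-\mathcal L_-)^2=(4/b)\sinh A\sinh A'$. Using $\sinh x\le xe^x$,
$$
H:=\mathbb E_0\big(\sqrt{\mathcal L_+}-\sqrt{\mathcal L_-}\big)^2\le\frac{e^{(A+A')/2}}{b}\sinh A\sinh A'\le\frac{AA'}{b}e^{3A}\le2Ae^{-A}<1 .
$$
The blocks are independent, so $\rho^2=(1-H/2)^{2s}\ge e^{-2sH}$. By (9),
$$
cL\le sH\le\frac{4\Delta m\kappa^4}{p}\,e^{6\Delta\kappa^2/s}.
$$
This gives $m\ge c\,\varepsilon(8)$.

### Part (b)

If any change is permitted, then $\kappa\le CB^2$. Let $D$ be the difference of the two covariances, and let $\hat D$ be its estimate from the first halves.

Under the hypothesis, $\|\hat D-D\|_{\rm op}\le\kappa/4$ except with probability $Ce^{-c\Delta\kappa^2/B^4}$. A unit eigenvector $v$ of $\hat D$ with largest absolute eigenvalue then satisfies $|v^\top Dv|\ge\kappa/2$.

Use the feature $(v^\top x)^2$. By Bernstein's inequality, the total classification error is at most $Ce^{-cm\kappa^2/B^4}$ for $m\le N'$. Take $m=\lceil CB^4L/\kappa^2\rceil$ in Theorem 2(a). ∎

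## 5. Scope

Theorem 1 assumes Gaussian data and a fixed ratio $\kappa/\sigma^2$, and it does not cover the critical point $\gamma=\gamma_c$. Theorem 2(a) assumes that $m$ and $L$ are at most a small fraction of $\Delta$. Observations are independent throughout. As in [1], the tuning of the estimator depends on the class parameters, including $\Delta$ and $\kappa$.

## References

1. D. Wang, Y. Yu, A. Rinaldo. Optimal covariance change point localization in high dimensions. *Bernoulli* 27 (2021). arXiv:1712.09912.
2. E. Pilliat, A. Carpentier, N. Verzelen. Optimal multiple change-point detection for high-dimensional data. *Electron. J. Stat.* 17 (2023). arXiv:2011.07818.
3. P. A. J. Moen. Minimax rates in variance and covariance changepoint testing. arXiv:2405.07757.
4. X. Luo, C. Xu, H. Xu, C. M. Madrid Padilla, D. Wang. Optimal detection of general moment changes: simultaneous mean and covariance change detection and beyond. arXiv:2609.36594.
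5. N. Verzelen, M. Fromont, M. Lerasle, P. Reynaud-Bouret. Optimal change-point detection and localization. *Ann. Statist.* 51 (2023). arXiv:2010.11470.
6. Q. Wang, J. Yao. Extreme eigenvalues of large-dimensional spiked Fisher matrices with application. *Ann. Statist.* 45 (2017). arXiv:1504.05087.
7. I. M. Johnstone, A. Onatski. Testing in high-dimensional spiked models. *Ann. Statist.* 48 (2020). arXiv:1509.07269.
8. C. Canonne, G. Kamath, A. McMillan, A. Smith, J. Ullman. The structure of optimal private tests for simple hypotheses. *STOC* (2019).
9. R. Kanrar, F. Jiang, Z. Cai. Model-free change-point detection using AUC of a classifier. arXiv:2404.06995.
10. P. R. Gerber, Y. Han, Y. Polyanskiy. Minimax optimal testing by classification. arXiv:2306.11085.
11. R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
12. Y. Gordon. Some inequalities for Gaussian processes and applications. *Israel J. Math.* 50 (1985).
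13. C. Thrampoulidis, S. Oymak, B. Hassibi. Regularized linear regression: a precise analysis of the estimation error. *COLT* (2015).
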